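# Interfering predators with general interaction times: functional responses, large deviations and the role of interruptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an individual based model in which predators search for prey, handle them and meet one another, each activity having a general duration with finite mean. Encounters make the fast dynamics a nonlinear age-structured system. We prove that this system averages out, with superexponential accuracy, when interrupted activities are resumed where they stopped. The resulting functional response is explicit and depends on the durations only through their means. We deduce a large deviation principle for the population densities and the exponential rate of the probability of extinction. The resumption rule cannot be dropped: if interrupted activities start afresh with any positive probability, there are time distributions for which no functional response exists.

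## 1 Introduction

The functional response of a predator is its rate of consumption, expressed as a function of population densities. Whether such a function exists, and what it retains of individual behavior, is a basic question in ecology. It is most delicate when predators hinder each other by fighting or stealing food. The responses used in that case, such as those of Beddington–DeAngelis and Crowley–Martin, depend on the density of predators as well as on that of prey.

These responses are usually derived from mass action equations [RGR92, HDB97, BGGR20] or from finite Markov chains [MS09]. All durations are then exponential, as they are in averaging theorems for reaction networks [KK13] and for particles that form pairs [FRZ23]. Observed durations generally are not. Billiard, Bansaye and Chazottes [BBC18] used renewal theory to compute responses for one individual in a fixed environment. Bansaye and Cloez [BC23] then proved a law of large numbers for a whole population with general, density dependent times. Their predators interact only through the prey, so the fast dynamics is linear. They name interference and multiple prey species as extensions to be addressed. To our knowledge, averaging has not been proved for predators that meet each other and have general times, and large deviations are not known even for independent predators.

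Here is the simplest case of our model. There are about $K$ predators and $\lambda K$ prey, with densities $y$ and $x$, and $\lambda,K\to\infty$. Each predator alternates searching and handling, with mean durations $m_{\mathsf S}(x)$ and $m_{\mathsf H}(x)$. Each ordered pair of searchers starts a fight at rate $k/K$. The fight has mean duration $w$, after which both resume their search. Births and deaths are $\lambda$ times slower. We show that the consumption per predator converges to
$$
\phi(x,y)=\frac{2}{m+\sqrt{m^2+8kw\,m_{\mathsf S}^2\,y}},\qquad m=m_{\mathsf S}+m_{\mathsf H},
$$
whatever the shapes of the three time distributions. For $k=0$ this is the response $1/m$ of [BC23].

The general model has any finite number of species, statuses and types of encounter, and an encounter may involve any number of predators. We prove three results.

1. **Averaging** holds outside events whose probability decays faster than any exponential in $K$ (Theorem 3.2). No relation between $\lambda$ and $K$ is needed.
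2. **A large deviation principle** holds for the densities, with an explicit rate function (Theorem 3.3). It gives the rate of the probability of extinction (Corollary 3.4).
3. **Restarting can destroy the functional response** (Theorem 3.5). If a fight resets the search clock with positive probability, two populations with the same parameters and initial densities can consume prey at arbitrarily different rates. Models with exponential times cannot see this, since for them resuming and restarting are the same thing.

The main difficulty is that nonlinear fast dynamics need not relax to equilibrium. Mean-field queueing networks, for instance, can synchronize [RSV09]. We exclude this by proving that every random solution of the fast system that is stationary in time is the equilibrium.

The form of that equilibrium is in the spirit of insensitivity in queueing theory [Whi85]. Our use of entropy comes from complex balanced kinetics [HJ72], including its version with delays [LHPS18], and from the general relative entropy method [MMP05]. Those results do not apply directly. Frozen clocks prevent a reduction to finitely many delay equations, and we have no a priori bound on the entropy of the age distribution. We work instead with the entropy of the fluxes, treating age as the evolution variable.

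Occupation measures are the standard tool for averaging [Kur92], and the passage from a superexponential estimate to large deviations follows [KOV89]. The slow-fast large deviation principles of [BDG18, YS20] concern a fast environment with finitely many states. Here the fast variable is the age distribution of the population itself.

Section 2 defines the model and gives the basic estimates. Section 3 states and proves the theorems, and Section 4 gives examples.

**Notation.** We write $\langle\mu,f\rangle=\int f\,d\mu$. The letter $C$ denotes constants independent of $K$. The horizon $T>0$ is fixed. A sequence of random variables $W_K$ is *negligible* if
$$
\lim_{K\to\infty}K^{-1}\log\mathbb P(|W_K|>\varepsilon)=-\infty\qquad\text{for every }\varepsilon>0 .
$$

## 2 The individual based model with encounters

### 2.1 Dynamics and assumptions

There are $d$ species of prey, indexed by $l$, and $d'$ species of predators, indexed by $j$. Let $\lambda=\lambda_K\to\infty$. If $X$ and $Y$ are the vectors of population sizes at time $t$, the densities are
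$$
Z_t=\Big(\frac{X}{\lambda K},\frac YK\Big)\in O:=(0,\infty)^d\times[0,\infty)^{d'}.
$$
We write $z=(x,y)$ for a point of $O$. The process is killed if it leaves $O$.

Species $j$ has a finite set of *statuses* $\mathcal R_j$. We put $\mathcal R=\bigsqcup_j\mathcal R_j$ and write $j(r)$ for the species of $r$. There is also a finite set $\mathcal E$ of *types of encounter*. Type $e$ has $|e|\ge1$ places, and place $i$ requires the status $r(e,i)$. Among these places, $|e|_j$ are for species $j$.

An element $c\in\mathcal R\cup\mathcal E$ is called an *activity*. It has a hazard rate $\alpha_c(a,z)$, defined for ages $0\le a<a_c\le\infty$. The survival function, density and mean of its duration are
$$
p_c(a,z)=e^{-\int_0^a\alpha_c(u,z)du},\qquad g_c=\alpha_cp_c,\qquad m_c(z)=\int_0^{a_c}p_c(a,z)\,da .
$$

A predator is either *free*, in a state $(r,a)$, or *engaged*, in a state $(e,i,a,b)$. In the second case $a$ is its age in the status $r(e,i)$, and $b$ is the age of the encounter. Let $\mathcal X$ be the set of all these states. When $Z_t=z$, the process evolves as follows.

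1. A free predator in state $(r,a)$ ages at speed one. At rate $\alpha_r(a,z)P_{rr'}(z)$ it jumps to $(r',0)$.
2. Each ordered tuple of distinct free predators with statuses $r(e,1),\dots,r(e,|e|)$ starts an encounter of type $e$ at rate $k_e(z)K^{1-|e|}$. Their ages $a$ are frozen, while $b$ grows from $0$ at speed one. The encounter ends at rate $\alpha_e(b,z)$. Each participant then becomes free, **with the status and age it had before**.
3. When an activity $c$ starts by rule 1 or 2, a vector $\Delta_c\in\mathbb N^d$ of prey is removed.
4. A prey of species $l$ gives birth at rate $\hat\gamma_l(z)/\lambda$ and dies at rate $\hat\beta_l(z)/\lambda$. A predator in state $\xi$ gives birth at rate $\gamma(\xi,z)/\lambda$ and dies at rate $\beta(\xi,z)/\lambda$. A newborn is free, with age $0$, in a fixed status of its species. If a participant dies, the encounter goes on with the others.

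**Assumption 2.1.**

(a) All the coefficients are nonnegative and continuous, and $\gamma,\beta$ are bounded. The matrix $P(z)$ is stochastic, with irreducible diagonal blocks $\mathcal R_j$.

(b) For every compact $\mathcal C\subset O$ and every activity $c$, the function
$$
\bar p_c(a)=\exp\Big(-\int_0^a\inf_{z\in\mathcal C}\alpha_c(u,z)\,du\Big)
$$
is integrable on $[0,a_c)$ and tends to $0$ as $a\uparrow a_c$.

(c) The initial state is deterministic, and $Z_0\to z_0$, a point with positive coordinates. Initially all predators are free, with ages at most some $a_0<\min_ca_c$.

When $\alpha_c$ does not depend on $z$, condition (b) just says that the duration has a finite mean. The hazard rates may vanish or be unbounded. With $\mathcal E=\emptyset$, two statuses and $d=d'=1$, we recover the model of [BC23] with continuous coefficients, and their integrability assumption implies (b).

Let $\mu_t$ be the empirical measure of the predators on $\mathcal X$, each having mass $1/K$. Let $N_c(t)$ be the number of activities of type $c$ started by rules 1 and 2 up to time $t$.

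### 2.2 First estimates

To study the process until it leaves a compact set $\mathcal C\subset O$, we may change the dynamics outside $\mathcal C$. Take a large box $[1/R,R]^d\times[0,R]^{d'}$. Evaluate all coefficients, including the total birth and death rates of the prey, at the projection of $Z_t$ on this box. Allow $X$ to take any integer values, and suppress the births that would make some $y_j$ exceed $R$. We call this the *localized process*, and $\bar p_c$ then refers to the box.

The process is constructed jump by jump. Each activity receives an independent standard exponential variable when it starts, and it ends when its integrated hazard reaches that value. The proof of (i) below also shows that jumps do not accumulate.

For $A<a_c$, let $G_c(A)$ be the number of activities of type $c$ that reach age $A$ during $[0,\lambda T]$, plus the total time for which their clocks run beyond $A$ during that interval.

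**Lemma 2.2.** *The localized process has the following properties.*

(i) *Outside an event of probability $e^{-\lambda K/C}$, it has at most $C\lambda K$ jumps in $[0,\lambda T]$. The number of births and deaths of predators, divided by $\lambda K$, is negligible.*

(ii) *For all $\varepsilon,\kappa>0$ there is $A<a_c$ such that $\mathbb P(G_c(A)>\varepsilon\lambda K)\le e^{-\kappa K}$ for large $K$.*

(iii) *Give the jumps predictable weights bounded by $C$, and suppose that jumps of nonzero weight have total rate at most $CK$. Let $KM_t$ be the compensated sum of the weights. Then*
$$
\lambda^{-1}\sum_{0\le n\le\lambda T}\ \sup_{n\le t\le n+1}|M_t-M_n|
$$
*is negligible.*

*Proof.* (i) Fix $a_1\in(a_0,\min_ca_c)$. Births and deaths of prey, starts of encounters, and ends of statuses at ages at most $a_1$ have total rate at most $CK$. A status that ends after age $a_1$ has used at least $a_1-a_0$ units of one predator's time, and the total time available is at most $CK\lambda T$. Each end of an encounter is preceded by its start. Births and deaths of predators have total rate at most $CK/\lambda$. Both claims follow from Poisson tail bounds.

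(ii) Number the activities of type $c$ in their order of starting, and let $E_1,E_2,\dots$ be their exponential variables. The $n$-th activity does not live beyond the age
$$
\bar a_n=\inf\{a\ge a_0:\ \bar p_c(a)\le \bar p_c(a_0)e^{-E_n}\}.
$$
These ages are i.i.d., integrable and smaller than $a_c$. On the good event of (i),
$$
G_c(A)\le\sum_{n\le C\lambda K}\eta_n,\qquad \eta_n=\mathbf 1_{\{\bar a_n\ge A\}}+\min\big((\bar a_n-A)_+,\lambda T\big).
$$
We have $\mathbb E\eta_n\le\epsilon(A)$, where $\epsilon(A)$ does not depend on $K$ and tends to $0$ as $A\uparrow a_c$. Since $\eta_n\le\lambda(T+1)$, for every $\vartheta>0$,
$$
\mathbb Ee^{\vartheta\eta_n/\lambda}\le1+\vartheta e^{\vartheta(T+1)}\epsilon(A)/\lambda .
$$
The sum therefore exceeds $\varepsilon\lambda K$ with probability at most $\exp\big(K[-\vartheta\varepsilon+C\vartheta e^{\vartheta(T+1)}\epsilon(A)]\big)$. Take $\vartheta=(\kappa+2)/\varepsilon$, and then $A$ close to $a_c$.

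(iii) Let $W_n$ be the $n$-th supremum and let $\vartheta\le1$. The exponential martingale inequality gives
$$
\mathbb P(W_n>u\mid\mathcal F_n)\le2e^{-2\vartheta Ku+C\vartheta^2K},\qquad\text{hence}\qquad\mathbb E(e^{\vartheta KW_n}\mid\mathcal F_n)\le3e^{C\vartheta^2K}.
$$
Thus $\mathbb P(\sum_n W_n>\varepsilon\lambda)\le\exp\big(-\vartheta\varepsilon\lambda K+(\lambda T+1)(\log3+C\vartheta^2K)\big)$. For small $\vartheta$ this is exponentially small in $\lambda K$. ∎

## 3 Averaging and large deviations

### 3.1 Main results

Fix $z=(x,y)\in O$ and omit it from the notation. Let $\nu$ be the positive vector such that
$$
\nu P=\nu,\qquad \sum_{r\in\mathcal R_j}\nu_rm_r=1\quad\text{for every }j.
$$
For $\theta\in[0,\infty)^{d'}$, which stands for the densities of free predators, put
$$
J^*_r=\theta_{j(r)}\nu_r,\qquad J^*_e=k_e\prod_{i=1}^{|e|}m_{r(e,i)}J^*_{r(e,i)} .
$$
We choose $\theta$ so that all predators are accounted for:
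$$
y_j=\theta_j+\sum_{e\in\mathcal E}|e|_j\,m_eJ^*_e,\qquad 1\le j\le d'. \tag{1}
$$

**Lemma 3.1.** *System (1) has a unique solution $\theta(z)$. It is continuous, and $\theta_j(z)/y_j$ extends to a positive continuous function on $O$.*

*Proof.* The right side of (1) is $\theta_j$ times a polynomial in $\theta$ with nonnegative coefficients, which is at least $1$. So $\theta_j=0$ if and only if $y_j=0$. In the remaining coordinates, (1) says that $\log\theta$ is a critical point of
$$
\sum_j(\theta_j-y_j\log\theta_j)+\sum_em_eJ^*_e .
$$
This function of $\log\theta$ is strictly convex and coercive, which gives existence and uniqueness. The coefficients are continuous by Assumption 2.1, so continuity follows from uniqueness and $0\le\theta\le y$. Finally, $\theta_j/y_j$ is the reciprocal of the polynomial above. ∎

The *local equilibrium* $\mu^*_z$ is the measure on $\mathcal X$ with densities
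$$
J^*_r\,p_r(a)\ \text{ at }(r,a),\qquad J^*_e\,\frac{p_{r(e,i)}(a)}{m_{r(e,i)}}\,p_e(b)\ \text{ at }(e,i,a,b).
$$
It is weakly continuous in $z$, by dominated convergence. Note that the fluxes $J^*_c(z)$ involve the time distributions only through their means.

**Theorem 3.2 (superexponential averaging).** *Suppose that Assumption 2.1 holds. Let $\mathcal C\subset O$ be compact, and let $\sigma$ be the minimum of $\lambda T$ and the exit time of $Z$ from $\mathcal C$. For every bounded continuous $f$ on $\mathcal X\times O$ and every activity $c$, the variables*
$$
\frac1\lambda\int_0^\sigma\big|\langle\mu_t-\mu^*_{Z_t},f(\cdot,Z_t)\rangle\big|\,dt
\qquad\text{and}\qquad
\sup_{t\le\sigma}\Big|\frac{N_c(t)}{\lambda K}-\frac1\lambda\int_0^tJ^*_c(Z_u)\,du\Big|
$$
*are negligible.*

We now pass to the slow time and write $z^K(s)=(x^K(s),y^K(s))=Z_{\lambda s}$. With $\mathbf 1_j$ the indicator of species $j$, define
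$$
V_l=x_l(\hat\gamma_l-\hat\beta_l)-\sum_c\Delta_{c,l}J^*_c,\qquad B_j=\langle\mu^*_z,\mathbf 1_j\gamma(\cdot,z)\rangle,\qquad D_j=\langle\mu^*_z,\mathbf 1_j\beta(\cdot,z)\rangle .
$$
For real numbers $B,D\ge0$ and $v$, let
$$
L(B,D,v)=\sup_{q\in\mathbb R}\{qv-B(e^q-1)-D(e^{-q}-1)\}.
$$
Let $\mathbb D$ be the Skorokhod space of paths from $[0,T]$ to $O$. If $z\in\mathbb D$ is absolutely continuous, starts from $z_0$ and satisfies $x'=V(z)$, put
$$
I(z)=\int_0^T\sum_jL\big(B_j(z(s)),D_j(z(s)),y_j'(s)\big)\,ds .
$$
Otherwise put $I(z)=\infty$.

**Theorem 3.3.** *Suppose that Assumption 2.1 holds and that $V,B,D$ are locally Lipschitz on $O$.*

(i) *If the solution of*
$$
x'=V(x,y),\qquad y'=B(x,y)-D(x,y),\qquad z(0)=z_0
$$
*exists in $O$ on $[0,T]$, then $z^K$ converges to it uniformly, in probability.*

(ii) *Suppose that $\gamma$ and $\beta$ are bounded away from $0$. For every open set $\mathcal G\subset\mathbb D$, and every closed set $\mathcal F$ of paths with values in a common compact subset of $O$,*
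$$
\liminf_{K\to\infty}\frac1K\log\mathbb P(z^K\in\mathcal G)\ge-\inf_{\mathcal G}I,\qquad
\limsup_{K\to\infty}\frac1K\log\mathbb P(z^K\in\mathcal F)\le-\inf_{\mathcal F}I .
$$

Compact subsets of $O$ may meet $\{y_j=0\}$, so extinction of predators is included. Call the model *confined* if, for every $\kappa$, there is a compact subset of $O$ that $z^K$ leaves before time $T$ with probability at most $e^{-\kappa K}$ for large $K$.

For example, suppose that the $\hat\gamma_l$ are bounded, that prey are removed one at a time, and that species $l$ loses individuals at total rate at most $CX_l/\lambda$ while $Z$ stays in any given bounded set. Comparison with Yule processes from above, and with pure death processes from below, shows that the model is confined.

**Corollary 3.4.** *In the setting of Theorem 3.3(ii), suppose that the model is confined. Then the upper bound holds for all closed sets, and*
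$$
\lim_{K\to\infty}\frac1K\log\mathbb P\big(y^K_j(T)=0\big)=-\inf\{I(z):\ y_j(T)=0\}.
$$

For the last result we change rule 2. In the model with *restart probability* $\zeta$, each participant independently has its age $a$ reset to $0$ with probability $\zeta$. The results above concern $\zeta=0$.

**Theorem 3.5.** *Let $\zeta\in(0,1]$ and $\delta\in(0,1/2]$. There is a model with restart probability $\zeta$ that satisfies Assumption 2.1 and has the following property. It has $d=d'=1$, no births or natural deaths, and exactly $K$ predators, whose mean handling time we denote by $h$. If $\log\lambda=o(K)$ and $x_0>2T/h$, then with probability tending to one,*

- $x_0-x^K(T)\ge T/(2h)$ *if all predators are initially handling;*
- $x_0-x^K(T)\le2\delta T/h$ *if all predators are initially searching, with age $0$.*

The model does not depend on $T$, and the two initial states have the same densities. For $\delta<1/4$, therefore, no continuous function of $(x,y)$ gives the rate of consumption.

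### 3.2 Proofs

#### 3.2.1 Stationary solutions of the fast system

Fix $z$. The unknowns of the fast system are measures $f_r(t,da)$ on $[0,a_r)$, for $t\in\mathbb R$, which describe the free predators. Let $F_r(t)$ be their masses, and put
$$
J_e=k_e\prod_iF_{r(e,i)},\qquad\rho_{e,i}=k_e\prod_{i'\ne i}F_{r(e,i')} .
$$
Entries into encounters and returns from them are described by the operator
$$
\mathcal A_ru(t)=\sum_{(e,i):\,r(e,i)=r}\Big(\int g_e(b)\,(\rho_{e,i}u)(t-b)\,db-(\rho_{e,i}u)(t)\Big).
$$
With $f_r$ extended by $0$ to $a<0$, the fast system is, in the sense of distributions,
$$
(\partial_t+\partial_a+\alpha_r)f_r=\mathcal A_rf_r+n_r(t)\delta_0(da),\qquad n_r(t)=\sum_{r'}P_{r'r}\langle f_{r'}(t),\alpha_{r'}\rangle, \tag{2}
$$
$$
y_j=\sum_{r\in\mathcal R_j}F_r(t)+\sum_e|e|_j\int p_e(b)J_e(t-b)\,db. \tag{3}
$$
By (3), the functions $F_r$, $J_e$ and $\rho_{e,i}$ are bounded.

**Proposition 3.6.** *Let $(f_r)$ be a random solution of (2)–(3) whose law is invariant under time shifts, with $\mathbb E\int_0^1n_r\,dt<\infty$. Then, almost surely, $f_r(t,da)=J^*_r(z)p_r(a)\,da$ for almost every $t$.*

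*Proof.* We discard the types $e$ with $k_e=0$.

**Step 1: age as the evolution variable.** Put $u_r=n_r/\nu_r$ and $W_r=f_r\,dt/(\nu_rp_r)$. Then
$$
(\partial_t+\partial_a)W_r=\mathcal A_rW_r+u_r\delta_0 .
$$
Integrate along the lines $(t+s,a+s)$ and drop the negative term of $\mathcal A_r$. This bounds $W_r$ by the sum of $u_r(t-a)\,dt\,da$ and a measure obtained from two convolutions: one in the direction $(1,0)$, by $g_e$, and one in the direction $(1,1)$. Hence $W_r$ has a density $w_r(t,a)$.

Work on the canonical space of the solution. Lebesgue differentiation in $t$ gives versions of all our functions that commute with the shifts. We identify each of them with its value at time $0$. Let $U_b$ be the shift $u(\cdot)\mapsto u(\cdot-b)$. It is a strongly continuous group on $L^1(\mathbb P)$ that preserves laws. For almost every $a$,
$$
w_r(a)=U_au_r+\int_0^aU_{a-s}\,\mathcal A_rw_r(s)\,ds. \tag{4}
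$$

The operator $\mathcal A_r$ is bounded on $L^1$ and on $L^\infty$. Moreover $\mathcal A_r+C$ is positive and $\mathbb E\mathcal A_ru=0$. By Gronwall's lemma, $w_r(a)=S^r_au_r$, where $S^r$ is the semigroup obtained by perturbing $U$ by $\mathcal A_r$. It is positive, preserves expectations, and satisfies
$$
e^{-Ca}\inf u\le S^r_au\le e^{Ca}\sup u\qquad(u\ge0).
$$
The matrix $P^*_{rr'}=\nu_{r'}P_{r'r}/\nu_r$ is stochastic and has invariant vector $\nu$. In these terms,
$$
F_r=\nu_r\int p_r(a)w_r(a)\,da,\qquad o_r:=\int g_r(a)w_r(a)\,da,\qquad u_r=\sum_{r'}P^*_{rr'}o_{r'}. \tag{5}
$$

**Step 2: an entropy inequality.** Let $\ell(u)=u\log u-u+1$ and $\Phi(u)=\mathbb E\ell(u)$. Fix $r$ and a random variable $\psi$ bounded above and away from $0$. Summing over the pairs $(e,i)$ with $r(e,i)=r$, define
$$
\Lambda_\psi(u)=\sum\int g_e(b)\,\mathbb E\Big[U_b\rho_{e,i}\Big(U_bu\,\log\frac{\psi}{U_b\psi}+u\frac{U_b\psi}{\psi}-U_bu\Big)\Big]db,
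$$
$$
\mathcal D_\psi(u)=\sum\int g_e(b)\,\mathbb E\Big[U_b\rho_{e,i}\Big(\sqrt{U_bu}-\sqrt{u\,U_b\psi/\psi}\Big)^2\Big]db .
$$
The first is a bounded linear form on $L^1$. The second is nonnegative and continuous on $L^1_+$. We claim that, for $u\in L^1_+$,
$$
\Phi(S^r_au)+\int_0^a\mathcal D_\psi(S^r_su)\,ds\le\Phi(u)+\int_0^a\Lambda_\psi(S^r_su)\,ds. \tag{6}
$$

Suppose first that $u$ is bounded above and away from $0$, and write $w=S^r_su$. The function $s\mapsto U_{-s}w$ has the bounded derivative $U_{-s}\mathcal A_rw$. By stationarity,
$$
\frac d{ds}\Phi(w)=\mathbb E[\mathcal A_rw\,\log w]=\sum\int g_e(b)\,\mathbb E\Big[U_b\rho_{e,i}\;U_bw\,\log\frac{w}{U_bw}\Big]db .
$$
Put $A=U_bw$ and $A'=w\,U_b\psi/\psi$. Then
$$
\log\frac w{U_bw}=\log\frac{A'}A+\log\frac\psi{U_b\psi},\qquad A\log\frac{A'}A\le A'-A-(\sqrt A-\sqrt{A'})^2 .
$$
So the derivative is at most $\Lambda_\psi(w)-\mathcal D_\psi(w)$, which gives (6).

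For general $u$, truncate it to $[1/n,n]$. This does not increase $\Phi(u)$, and $\Phi$ is lower semicontinuous on $L^1_+$, so (6) passes to the limit. The choice $\psi=1$ gives in particular
$$
\Phi(S^r_au)\le\Phi(u)+Ca\,\mathbb Eu. \tag{7}
$$

**Step 3: the fluxes have finite entropy.** For $\mathbf u=(u_r)$, write $\|\mathbf u\|=\sum\nu_r\mathbb E|u_r|$ and $\mathbf\Phi(\mathbf u)=\sum\nu_r\Phi(u_r)$. Choose $A_r$ with $p_r(A_r)=1/2$. By (5),
$$
\int_0^{A_r}g_rw_r\,da\le\frac{F_r}{\nu_r}\max_{[0,A_r]}\alpha_r\le C .
$$
Thus $\mathbf u=\frac12(\mathbf v+\mathcal K\mathbf u)$, where $\mathbf v\ge0$ is bounded and
$$
(\mathcal K\mathbf u)_r=\sum_{r'}P^*_{rr'}\int_{A_{r'}}^{a_{r'}}2g_{r'}(a)\,S^{r'}_au_{r'}\,da .
$$
The operator $\mathcal K$ is positive and has norm at most $1$. So the iterates $\mathbf u^0=\mathbf v$, $\mathbf u^{n+1}=\frac12(\mathbf v+\mathcal K\mathbf u^n)$ converge to $\mathbf u$, and $\|\mathbf u^n\|\le\|\mathbf v\|$.

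Jensen's inequality, (7) and $\int a\,g_r(a)\,da<\infty$ give
$$
\mathbf\Phi(\mathbf u^{n+1})\le\tfrac12\big(\mathbf\Phi(\mathbf v)+\mathbf\Phi(\mathbf u^n)+C\big).
$$
Hence $\mathbf\Phi(\mathbf u)<\infty$ by lower semicontinuity. By (7) again, $\int g_r\Phi(w_r(a))\,da<\infty$.

**Step 4: no entropy is dissipated.** Apply (6) with $u=u_r$ and $\psi=\psi_r:=F_r+\varepsilon$. Multiply by $\nu_rg_r(a)$, integrate in $a$ and sum over $r$. By linearity and (5), the last term becomes $\sum_r\Lambda_{\psi_r}(F_r)$. Also $\mathbf\Phi(\mathbf u)\le\sum\nu_r\Phi(o_r)$ by Jensen's inequality. We obtain
$$
\sum_r\nu_r\Big(\int g_r\Phi(w_r(a))\,da-\Phi(o_r)\Big)+\sum_r\nu_r\int p_r\mathcal D_{\psi_r}(w_r(a))\,da\le\sum_r\Lambda_{\psi_r}(F_r). \tag{8}
$$
Every term on the left is nonnegative.

On the right, use $\rho_{e,i}F_{r(e,i)}=J_e$ and $F_r\,U_b\psi_r/\psi_r-U_bF_r\le\varepsilon$. The logarithms belonging to the places of one type $e$ add up. With $J_e^\varepsilon=k_e\prod_i\psi_{r(e,i)}\ge J_e$, the right side is at most
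$$
C\varepsilon+\sum_e\int g_e(b)\,\mathbb E\Big[U_bJ_e\,\log\frac{J^\varepsilon_e}{U_bJ^\varepsilon_e}\Big]db
\le C\varepsilon+2\sum_e\int g_e(b)\,\mathbb E\Big[\sqrt{J_e^\varepsilon\,U_bJ_e}-U_bJ_e\Big]db,
$$
where we used $\log v\le2(\sqrt v-1)$. As $\varepsilon\to0$, this tends to
$$
-\sum_e\int g_e(b)\,\mathbb E\big(\sqrt{J_e}-\sqrt{U_bJ_e}\big)^2db\le0 .
$$
Three facts follow from (8):

- (α) $U_bJ_e=J_e$ for $g_e$-almost every $b$;
- (β) $\int p_r\mathcal D_{\psi_r}(w_r(a))\,da\to0$ as $\varepsilon\to0$;
- (γ) $w_r(a)=o_r$ for $g_r$-almost every $a$, by strict convexity of $\ell$.

**Step 5: conclusion.** The shifts that fix an element of $L^1$ form a closed subgroup of $\mathbb R$. If this subgroup has positive measure, it is $\mathbb R$. So (α) shows that $J_e$ is constant in time.

Fix $(e,i)$, and write $r=r(e,i)$ and $\rho=\rho_{e,i}$. On the invariant event $\{J_e>0\}$, the variables $F_r$, $U_bF_r$ and $U_b\rho$ are positive. There, (β) and Fatou's lemma give $U_bw_r(a)=w_r(a)U_bF_r/F_r$ for almost every $a$ and $g_e$-almost every $b$. Hence
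$$
U_b\big(\rho\,w_r(a)\big)=w_r(a)\,\frac{U_bJ_e}{F_r}=\rho\,w_r(a).
$$
On $\{J_e=0\}$ both sides vanish for almost every $a$, because $\nu_r\int p_r\,\rho\,w_r\,da=J_e$. Thus $\mathcal A_rw_r(a)=0$, and (4) reduces to $w_r(a)=U_au_r$.

By (γ), $U_au_r$ takes the same value on a set of ages of positive measure. So $u_r$ is constant in time, and $o_r=u_r$. Then $\mathbf u=P^*\mathbf u$, and irreducibility gives $u_r=\theta_{j(r)}$ for some, possibly random, vector $\theta$. Equation (3) now becomes (1), so $\theta=\theta(z)$. ∎

#### 3.2.2 Proof of Theorem 3.2

It suffices to treat the localized process, with $\lambda T$ in place of $\sigma$.

**Step 1: a sequence of trajectories.** Suppose that the first variable is not negligible. Then, for some $\varepsilon,\kappa>0$ and along a subsequence, it exceeds $\varepsilon$ with probability at least $e^{-\kappa K}$.

Lemma 2.2 provides countably many estimates, each of which fails with probability at most $e^{-(\kappa+1)K}$ for large $K$. By a diagonal argument we can choose, for each $K$ in the subsequence, one trajectory on which the variable exceeds $\varepsilon$, in such a way that:

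(a) there are $O(\lambda K)$ jumps, of which $o(\lambda K)$ are births or deaths of predators;

(b) $\lim_{A\uparrow a_c}\limsup_KG_c(A)/(\lambda K)=0$ for every $c$;

(c) the quantity in Lemma 2.2(iii) tends to $0$ for every martingale in a given countable family.

We take the family associated with countable dense sets of the test functions and cut-offs used below. From now on these trajectories are fixed. The only randomness is a time $\tau$, uniform on $[0,\lambda T]$.

**Step 2: a stationary limit.** Compactify $\mathcal X$ into $\bar{\mathcal X}$ by closing the age intervals. Let $F^K_r(t)$ be the mass of free predators with status $r$. Consider
$$
\Big(Z_\tau,\quad\mu_{\tau+t}(d\xi)\,dt,\quad F^K_r(\tau+\cdot),\quad K^{-1}N_r(\tau+dt)\Big),
$$
where functions and measures are set to zero outside $[0,\lambda T]$. We use the vague topology for the measures and $L^1_{\rm loc}(\mathbb R)$ for the functions.

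By (a), on each bounded window around $\tau$, the expected variation of $F^K_r$ and the expected mass of $K^{-1}N_r$ are bounded. The expected variation of $Z$ tends to $0$. The sequence is therefore tight, by Helly's theorem. Let $(z,\ \mu^\infty_t\,dt,\ F_r,\ n_r)$ be a limit point.

Shifting $\tau$ by a constant changes its law by $O(1/\lambda)$ in total variation. So the limit is stationary, with $z$ unchanged by shifts, and it remains stationary conditionally on $z$. Moreover $\mathbb E\,n_r([0,1])<\infty$.

Let $f_r(t,da)$ and $h_{e,i}(t,da,db)$ be the free and engaged parts of $\mu^\infty_t$. The mass of $f_r(t)$ is $F_r(t)$, and the total mass of species $j$ is $y_j$. By (b), $f_r$ does not charge $\{a=a_r\}$ and $h_{e,i}$ does not charge $\{b=a_e\}$.

**Step 3: the limit solves the fast system.** Let $r=r(e,i)$. Take $\varphi(a,b)$ continuous on the closed age intervals, $C^1$ in $b$, and zero near $b=a_e$. A given free predator of status $r$ takes place $i$ in an encounter of type $e$ at rate
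$$
k_e(Z_t)\prod_{i'\ne i}F^K_{r(e,i')}(t)+O(1/K).
$$
Write the semimartingale decomposition of the sum of $\varphi/K$ over the predators in that place. The martingale vanishes in the limit by (c), and deaths vanish by (a). The nonlinear term converges, since the $F^K_r$ are bounded and converge strongly. Thus, as distributions in $t$,
$$
\frac d{dt}\langle h_{e,i},\varphi\rangle=\langle h_{e,i},\partial_b\varphi-\alpha_e\varphi\rangle+\rho_{e,i}\langle f_r,\varphi(\cdot,0)\rangle .
$$
Integration along characteristics gives
$$
h_{e,i}(t,da,db)\,dt=p_e(b)\,\rho_{e,i}(t-b)\,f_r(t-b,da)\,db\,dt. \tag{9}
$$
Taking total masses yields (3).

For the free predators we argue in the same way, with $\varphi\in C^1_c([0,a_r))$. The only new terms are the entries into status $r$ and the returns from encounters, whose rates may be unbounded. Let $\chi$ be a continuous cut-off with values in $[0,1]$, equal to $1$ on $[0,A]$ and compactly supported in $[0,a_c)$. Split each end of an activity $c$ with the weights $\chi$ and $1-\chi$, evaluated at its final age.

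By (c), the first part may be replaced by its compensator, which involves the bounded continuous rate $\alpha_c\chi$. The second part has expected mass at most $CG_c(A)/(\lambda K)$ on a bounded window. Let $K\to\infty$, then $A\uparrow a_c$, using (b) and monotone convergence. We find
$$
n_r(dt)=\sum_{r'}P_{r'r}\langle f_{r'}(t),\alpha_{r'}\rangle\,dt,
$$
and the flux of returns from place $(e,i)$ is $\int\alpha_e(b)\,h_{e,i}(t,da,db)$. Together with (9), this is (2).

**Step 4: contradiction.** Proposition 3.6, applied conditionally on $z$, and (9) show that $\mu^\infty_t=\mu^*_z$ for almost every $t$.

Let $\varphi$ be a $C^1$ function on $\bar{\mathcal X}$ which, in each age variable, is constant near the upper endpoint. Such functions are dense in $C(\bar{\mathcal X})$. By (a), $t\mapsto\langle\mu_t,\varphi\rangle$ has variation $O(\lambda)$ on $[0,\lambda T]$. Therefore, for $\eta>0$,
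$$
\mathbb E\Big|\langle\mu_\tau,\varphi\rangle-\frac1\eta\int_0^\eta\langle\mu_{\tau+t},\varphi\rangle\,dt\Big|\le C\eta+o(1).
$$
It follows that $(Z_\tau,\mu_\tau)$ converges in law to $(z,\mu^*_z)$. The limit is carried by $\mathcal X$, so the convergence holds for the weak topology on $\mathcal X$. Hence
$$
\mathbb E\big|\langle\mu_\tau-\mu^*_{Z_\tau},f(\cdot,Z_\tau)\rangle\big|\to0 .
$$
This expectation is at least $\varepsilon/T$, by the choice of the trajectories. The contradiction proves the first assertion.

**Step 5: the counts.** We return to the random process. The intensity of $N_e/K$ is $k_e(Z_t)\prod_iF^K_{r(e,i)}(t)+O(1/K)$. The claim for $N_e$ follows from Lemma 2.2(iii) and the first assertion.

For $N_r$, use the cut-off $\chi$ again. The part weighted by $\chi$ is treated in the same way. Its averaged intensity differs from $\sum_{r'}P_{r'r}J^*_{r'}=J^*_r$ by at most $C\sum_{r'}\bar p_{r'}(A_{r'})$, where $A_{r'}$ is the cut-off age for status $r'$. The remaining part is controlled by Lemma 2.2(ii). ∎

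#### 3.2.3 Proofs of Theorem 3.3 and Corollary 3.4

We use the localized process, stopped when it leaves a compact neighborhood of the paths under consideration. Let $KB^K_j(s)$ and $KD^K_j(s)$ be the total birth and death rates of species $j$ in slow time. By Theorem 3.2 and Lemma 2.2(iii), up to this stopping time,
$$
\sup_s\Big|x^K(s)-x^K(0)-\int_0^sV(z^K)\Big|\quad\text{and}\quad\int\big(|B^K-B(z^K)|+|D^K-D(z^K)|\big)\,ds\quad\text{are negligible.} \tag{10}
$$
The process $y^K-\int(B^K-D^K)$ is a martingale with bracket $O(1/K)$. Gronwall's lemma gives (i).

For (ii), let $q:[0,T]\to\mathbb R^{d'}$ be bounded and measurable, and put
$$
\mathcal H(B,D,q)=\sum_j\big[B_j(e^{q_j}-1)+D_j(e^{-q_j}-1)\big],\qquad
\mathcal M^q=\exp\Big(K\!\int q\cdot dy^K-K\!\int\mathcal H(B^K,D^K,q)\,ds\Big).
$$
This exponential martingale has mean one and second moment at most $e^{CK}$.

**Upper bound.** The process $y^K$ makes jumps of size $1/K$ at rate at most $CK$. By (10), $x^K$ is within a negligible distance of a $C$-Lipschitz function. So $z^K$ is exponentially tight, and discontinuous paths have neighborhoods of superexponentially small probability. It is therefore enough to prove that, for continuous $z$,
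$$
\lim_{\eta\to0}\limsup_KK^{-1}\log\mathbb P(\|z^K-z\|_\infty<\eta)\le-I(z).
$$
If $z(0)\ne z_0$, or if $x'=V(z)$ fails, this follows from (10). Otherwise take $q\in C^1$ and integrate $\int q\cdot dy^K$ by parts. From $\mathbb E\mathcal M^q=1$ and (10), the left side is at most
$$
-\Big([q\cdot y]_0^T-\int_0^T q'\cdot y\,ds-\int_0^T\mathcal H(B(z),D(z),q)\,ds\Big).
$$
If the expression in parentheses is bounded above over all $q$, then $y$ has bounded variation and $dy$ has no singular part. Approximating bounded measurable functions by smooth ones then shows that its supremum is $I(z)$.

**Lower bound for regular paths.** Let $I(z)<\infty$. Suppose first that every $y_j$ is positive on $[0,T]$ and that $y'$ is bounded. There is then a bounded $q$ such that
$$
y_j'=B_j(z)e^{q_j}-D_j(z)e^{-q_j},
$$
and $q_j$ attains the supremum defining $L$.

Under $\mathbb P^q=\mathcal M^q\,\mathbb P$, the birth and death rates of species $j$ are multiplied by $e^{q_j}$ and $e^{-q_j}$. By the Cauchy–Schwarz inequality, the variables in (10) remain negligible under $\mathbb P^q$. The proof of (i) now gives $z^K\to z$ and $K^{-1}\log\mathcal M^q\to I(z)$ in $\mathbb P^q$-probability. So every neighborhood of $z$ has $\mathbb P$-probability at least $e^{-K(I(z)+o(1))}$.

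**Approximation of general paths.** We use the dual formula
$$
L(B,D,v)=\min\{B\ell(v_+/B)+D\ell(v_-/D):\ v_\pm\ge0,\ v_+-v_-=v\}.
$$
The minimizer satisfies $v_+v_-=BD$, so $v_++v_-\le|v|+B+D$. Consequently, if $|\log(B'/B)|$ and $|\log(D'/D)|$ are at most $\eta\le1$, then
$$
L(B',D',v)\le L(B,D,v)+3\eta\,(|v|+B+D). \tag{11}
$$
By Lemma 3.1, $B_j/y_j$ and $D_j/y_j$ are positive and continuous on $O$.

Given $z$ with $I(z)<\infty$, replace each $y_j$ by $\max(y_j,\delta)$, with $\delta<\min_jy_j(0)$. Replace $x$ by the corresponding solution of $x'=V$. The new path converges uniformly to $z$ as $\delta\to0$. On $\{y_j>\delta\}$ we apply (11), with $\eta\to0$. On $\{y_j\le\delta\}$ the new cost is $L(B_j,D_j,0)\le C\delta$ almost everywhere. So the upper limit of the new action is at most $I(z)$.

Once all the $y_j$ are positive, replace $y_j'$ by $y_j'\mathbf 1_{\{|y_j'|\le n\}}$ and solve again for $x$. We apply (11) where the derivative is unchanged. Elsewhere the cost is bounded, on a set whose measure tends to $0$. This reduces the lower bound to regular paths and proves Theorem 3.3. ∎

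*Proof of Corollary 3.4.* Confinement extends the upper bound to all closed sets, including $\{y_j(T)=0\}$.

For the lower bound, let $I(z)<\infty$ and $y_j(T)=0$. For small $\eta>0$, put
$$
\delta=\int_{T-\eta}^T|y_j'|\,ds\ge y_j(T-\eta).
$$
Since $L(B,D,v)\ge|v|\log|v|-(B+D)|v|$ for $|v|\ge1$, the function $|y'_j|\log|y_j'|$ is integrable. By Jensen's inequality, $\delta\log(\delta/\eta)\le\int_{T-\eta}^T|y_j'|\log|y_j'|\,ds$, which tends to $0$ with $\eta$. Since also $\delta\to0$, we get $\delta\log(1/\eta)\to0$.

By Theorem 3.3 on $[0,T-\eta]$, the event $\{y^K_j(T-\eta)<\delta+\eta\}$ has probability at least $e^{-K(I(z)+o(1))}$. Construct births by thinning independent Poisson clocks of rate $\sup\gamma$, and let deaths include independent clocks of rate $\inf\beta$. Conditionally on that event, with probability at least $(\eta/C)^{(\delta+\eta)K}$, each predator of species $j$ has a death clock that rings within time $\eta$ and a birth clock that does not.

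The species is then extinct at time $T$, unless the process has left $O$. The latter event has superexponentially small probability, by confinement. Let $K\to\infty$, then $\eta\to0$. ∎

#### 3.2.4 Proof of Theorem 3.5

Predators alternate between searching and handling, and one prey is removed when handling starts. The searching hazard is $\alpha_{\mathsf S}(a)=\min(1,(a-1)_+)$. Each ordered pair of free searchers starts a fight at rate $k/K$, where $k\ge1$ will be large. Handling is exponential with mean $h=1000k$, and fights end at rate $16k/\delta$. We may perform the resets at the start of each fight.

Let $S$, $H$ and $E$ be the fractions of free searchers, handlers and fighters. A free searcher enters a fight at rate $\rho=2k(S-1/K)$.

We use the following observation. Let $W$ be the average over the predators of a bounded weight that is Lipschitz in the age. Suppose that $W_0\le w_1$, and that the drift of $W$ is at most a negative constant while $W\in[w_1,w_2]$. Jumps have size $O(1/K)$ and total rate $O(K)$. So, for small $\vartheta>0$, the drift of $e^{\vartheta KW}$ is nonpositive in this interval, and at most $CKe^{\vartheta Kw_1}$ below it. Hence
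$$
\mathbb P\Big(\sup_{t\le\lambda T}W_t>w_2\Big)\le(1+CK\lambda T)\,e^{-\vartheta K(w_2-w_1)}\longrightarrow0. \tag{12}
$$
The same bound holds up to any stopping time before which the drift condition holds.

**All predators initially handling.** Give weight $0$ to handlers, $1+(2-a)_+$ to free searchers and $4$ to fighters. Then $W_0=0$ and $1-H\le W\le4(1-H)$. The drift of one weight is at most $3/h$ for a handler, $-1+3\rho$ for a free searcher, and $-1$ for a fighter.

If $W\le1/(12k)$, then $3\rho\le1/2$. The drift of $W$ is then at most $3/h-W/8$, which is negative on $[\frac1{24k},\frac1{12k}]$. By (12), $H\ge11/12$ throughout $[0,\lambda T]$, with probability tending to one.

**All predators initially searching.** The drift of $E$ is at most $2k-16kE/\delta$, which is negative on $[\delta/5,\delta/4]$. By (12), we may assume that $E\le\delta/4$ throughout.

Put $\kappa=\zeta k/4$. Give weight $1$ to handlers and $e^{-\kappa(1-a)_+}$ to all the others. Take $k$ so large that $\kappa\ge1$ and $W_0=e^{-\kappa}\le\delta/2$. While $W\le\delta$, we have $H\le1/2$ and $S\ge3/8$. Thus $k/2\le\rho\le2k$ for $K\ge8$.

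A capture does not change the weight, since it occurs only at ages $a\ge1$. So the weight $v$ of a free searcher has drift at most
$$
\kappa v-\zeta\rho\,(v-e^{-\kappa})\le-\kappa v+2ke^{-\kappa}.
$$
The drift is at most $-1/(2h)$ for a handler, and it is $0$ for a fighter. For $W\in[\delta/2,\delta]$, the drift of $W$ is therefore at most
$$
2ke^{-\kappa}-\frac{W-E}{2h}\le2ke^{-\zeta k/4}-\frac{\delta}{8000k},
$$
which is negative for large $k$. By (12), $H\le\delta$ throughout, with probability tending to one.

**Conclusion.** The number of captures differs by at most $K$ from the number of completed handlings, which has intensity $KH/h$. Thus
$$
x_0-x^K(T)=\frac1{\lambda h}\int_0^{\lambda T}H_t\,dt+o(1)
$$
in probability. In particular, the prey are not exhausted. The two bounds follow. ∎

## 4 Examples and comments

### 4.1 Classical responses with general times

Take $d=d'=1$ and two alternating statuses $\mathsf S$ and $\mathsf H$, with one prey removed when handling starts. Put $m=m_{\mathsf S}+m_{\mathsf H}$, so that $\nu_{\mathsf S}=\nu_{\mathsf H}=1/m$. The functional response is $\phi=J^*_{\mathsf H}/y=\theta/(my)$. Let $w$ be the mean duration of an encounter. Solving (1) gives the following cases.

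| Encounters | $\phi(x,y)$ |
|---|---|
| None | $1/m$ |
| A searcher alone is delayed, at rate $ky$ | $1/(m+kw\,m_{\mathsf S}\,y)$ |
| Any free predator alone is delayed, at rate $ky$ | $1/\big(m(1+kwy)\big)$ |
| Ordered pairs with statuses $r,r'$ meet at rate $k/K$ | $2\big/\big(m+\sqrt{m^2+8kw\,m_rm_{r'}\,y}\,\big)$ |

When $m_{\mathsf S}=1/(c_0x)$ and $m_{\mathsf H}$ is constant, the first three lines are the Holling II, Beddington–DeAngelis and Crowley–Martin responses. The last line with $r=r'=\mathsf S$ is the square-root response of mass action models of fighting [RGR92].

With $r=\mathsf S$ and $r'=\mathsf H$, the last line describes food stealing. Indeed, letting the two opponents exchange their statuses and ages does not change the empirical measure. All these formulas hold for any time distributions satisfying Assumption 2.1.

### 4.2 Influence of the time distributions

Consumption depends only on mean times, but $B$ and $D$ depend on the whole distributions. Suppose, for instance, that hunger adds $\beta_1(1-e^{-a})$ to the death rate of a free searcher. If $T_{\mathsf S}$ is the searching time, this adds
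$$
\beta_1\,y\,\phi(x,y)\,\big(m_{\mathsf S}-1+\mathbb Ee^{-T_{\mathsf S}}\big)
$$
to $D$. By Jensen's inequality, a mean-preserving spread of $T_{\mathsf S}$ leaves the functional response unchanged and increases mortality. Moreover, the rate of extinction in Corollary 3.4 involves $B$ and $D$ separately, whereas the limiting equation sees only $B-D$.

### 4.3 Discussion

The rate function has no term for atypical behavior of the fast variables. Changing the demography for a unit of slow time costs an amount of order $K$. By Theorem 3.2, keeping the age distribution away from equilibrium for that long costs much more, even when the durations have heavy tails.

Theorem 3.5 shows that a general averaging theorem needs a hypothesis on interruptions. It does not say that every model with restarts fails to average. Its mechanism, in which interruptions create further interruptions, resembles bistability in communication networks [GHK90].

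Our large deviation principle concerns a fixed horizon. The mean time to extinction would require estimates that are uniform over the age distributions reached during exponentially long periods. We do not treat it here, nor do we treat durations with infinite mean.
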